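\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\im}{\operatorname{Im}}

\title{Nonlinear Schr\"odinger equations with\\
radially symmetric data of critical regularity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hidano proved that the pure-power nonlinear Schr\"odinger equation in dimension $n\geq3$, with $4/(n+1)<p-1<4/n$, has a global solution for all small radial data in the scale-invariant Sobolev space, whose order is negative. We give a shorter and more elementary proof. On radial functions, one family of positive integrals dominates both the Fourier transform and the resolvent of the Laplacian. All the linear estimates, including the retarded one, therefore follow from a single application of the Hausdorff--Young inequality in time. Neither the Christ--Kiselev lemma nor any Sobolev embedding is used.

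\medskip
{\it {\rm 2020} Mathematics Subject Classification Numbers.} 35Q55, 35B65.
\end{abstract}

\section{Introduction and result}

We consider the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\lambda|u|^{p-1}u,\qquad t\in\R,\ x\in\R^n,
\end{equation}
with $u(0)=\varphi$ and $\lambda\in{\bf C}$. Its scaling preserves the homogeneous Sobolev norm of order $n/2-2/(p-1)$. When this order is nonnegative, the global theory of small solutions goes back to Cazenave and Weissler \cite{CW}. Hidano \cite{H} found that radial symmetry allows one to treat a range of negative orders as well. Our aim is to simplify the proof of his theorem.

Write $U(t)=e^{it\Delta}$ and $|D_x|^s={\mathcal F}^{-1}|\xi|^s{\mathcal F}$, and for $|s|<n/2$ put $\dot H^s_2(\R^n)=|D_x|^{-s}L^2(\R^n)$. As in \cite{H}, the exponents are
\begin{equation}\label{exp}
s_0=\frac2{p-1}-\frac n2,\qquad \alpha_0=\frac{n+2}{q_0}-\frac2{p-1},
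\end{equation}
where $q_0$ is any number such that
\begin{equation}\label{q0}
q_0>2,\qquad
\max\Bigl(\frac1p,\ \frac2{p-1}-\frac{n-1}2\Bigr)<\frac2{q_0}<\frac2{p-1}-\frac{n+1}{2p}.
\end{equation}

\begin{theorem}[Hidano]\label{main}
Let $n\geq3$, $4/(n+1)<p-1<4/n$ and $\lambda\in{\bf C}$. Then there are numbers $q_0$ satisfying \eqref{q0}, and for each of them there are $\delta,C>0$, depending only on $n,p,\lambda,q_0$, with the following property. For every radial $\varphi\in\dot H^{-s_0}_2(\R^n)$ with $\||D_x|^{-s_0}\varphi\|_{L^2}\leq\delta$, exactly one radial $u\in C(\R;\dot H^{-s_0}_2(\R^n))$ satisfies both
\begin{equation}\label{int}
u(t)=U(t)\varphi-i\lambda\int_0^tU(t-\tau)|u(\tau)|^{p-1}u(\tau)\,d\tau
\end{equation}
and
\begin{equation}\label{bound}
\sup_{t\in\R}\||D_x|^{-s_0}u(t)\|_{L^2(\R^n)}+\||x|^{-\alpha_0}u\|_{L^{q_0}(\R\times\R^n)}\leq C\delta .
\end{equation}
\end{theorem}

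The difficulty lies in the weighted space-time estimates for the linear equation. In \cite{H} they are reached in stages. The free solution is estimated by the decay of the Fourier transform of spherical measure and a fractional Sobolev embedding in time. A $TT^*$ argument then bounds the Duhamel integral taken over all times, and the Christ--Kiselev lemma \cite{CK} restores the restriction $\tau<t$. A second Sobolev embedding gives continuity in time. Fang and Wang \cite{FW} obtain the free estimate by interpolation and allow data with angular regularity. Guo and Wang \cite{GW} work with unweighted radial Strichartz estimates. Both papers also use the Christ--Kiselev lemma. Hidano's weighted spaces are the basis of the large-data theory of Killip, Masaki, Murphy and Visan \cite{KMMV}.

We observe that these stages can be replaced by one, because in the radial case the restriction $\tau<t$ costs nothing. The Fourier transform in time turns the Duhamel operator into the resolvent $(-\Delta-\zeta^2)^{-1}$. Acting on $r^{(n-1)/2}u(r)$, the resolvent has a kernel bounded by
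\begin{equation}\label{idea}
C\min(r,\rho,1/|\zeta|).
\end{equation}
For $n=3$ this is evident, the kernel being $\zeta^{-1}\sin(\zeta r)e^{i\zeta\rho}$ for $r\leq\rho$. The bound \eqref{idea} splits into a factor in $r$ and a factor in $\rho$, each of the type which bounds the Fourier transform of a radial function. Thus one inequality, Lemma \ref{square} below, controls both the free solution and the Duhamel term. Besides classical identities for Bessel functions, we use only Plancherel's theorem and the inequalities of H\"older, Minkowski and Hausdorff--Young.

The solution space and the estimates of Theorem \ref{lin} are Hidano's; it is their derivation that is different here. Passing from the resolvent to the Duhamel operator by the Fourier transform in time is Kato's method \cite{K} for estimates in $L^2_t$; see also \cite[Section 2]{D}. The formula for the radial resolvent is classical (see \cite[Section 4.1]{DR}), and Bessel functions were used for weighted $L^2$ resolvent bounds by Barcel\'o, Ruiz and Vega \cite{BRV} and by Hoshiro \cite{Ho}. The Hausdorff--Young inequality in time is applied to frequency-localized free radial solutions in \cite{GW}.

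The linear estimates occupy Section 2. In Section 3 we check the exponents and solve \eqref{int} by contraction.

\section{Weighted space-time $L^q$ estimates}

Throughout, $n\geq3$, ``radial'' refers to the variable $x$, and $q'$ is the exponent conjugate to $q$. To a pair $(q,\alpha)$ we attach the numbers
\begin{equation}\label{gs}
\gamma=\alpha-\frac nq+\frac{n-1}2=\alpha+\frac n{q'}-\frac{n+1}2,
\qquad s=\frac2q-\frac12-\gamma .
\end{equation}
We call the pair {\it admissible} if $2\leq q<\infty$ and $0<\gamma<1$. In that case $|s|<n/2$, $|x|^{-\alpha}\in L^q_{\rm loc}(\R^n)$ and $|x|^\alpha\in L^{q'}_{\rm loc}(\R^n)$. In particular, when $|x|^\alpha F\in L^{q'}(\R\times\R^n)$, the integrals of $U(t-\tau)F(\tau)$ over bounded intervals converge in ${\mathcal S}'(\R^n)$ and depend continuously on $F$.

\begin{theorem}\label{lin}
Let $(q,\alpha)$ be admissible. For radial $F$ and $\varphi$ and all bounded intervals $I$,
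\begin{gather}
\Bigl\||D_x|^s\int_IU(-\tau)F(\tau)\,d\tau\Bigr\|_{L^2(\R^n)}
\leq C\||x|^\alpha F\|_{L^{q'}(I\times\R^n)},\label{dual}\\
\||x|^{-\alpha}U(t)\varphi\|_{L^q(\R\times\R^n)}\leq C\||D_x|^{-s}\varphi\|_{L^2(\R^n)},\label{free}
\end{gather}
with $C$ independent of $I$. If $(\tilde q,\tilde\alpha)$ is a second admissible pair whose numbers $\tilde\gamma,\tilde s$ satisfy $s+\tilde s=0$ and $\gamma+\tilde\gamma<1$, then also
\begin{equation}\label{ret}
\Bigl\||x|^{-\alpha}\int_0^tU(t-\tau)F(\tau)\,d\tau\Bigr\|_{L^q(\R\times\R^n)}
\leq C\||x|^{\tilde\alpha}F\|_{L^{\tilde q'}(\R\times\R^n)}.
\end{equation}
\end{theorem}

Put $m(z)=\min(1,|z|)$. For a radial function $f=f(r)$, $\omega\in\R$ and $0\leq\theta\leq1$, define
\[
M_\theta(\omega,f)=\int_0^\infty m(|\omega|^{1/2}r)^\theta\,|f(r)|\,r^{(n-1)/2}\,dr .
\]
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $(\cdot,\cdot)$ for the inner product of $L^2(\R^n)$.

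\begin{lemma}\label{point}
Let $f,g\in C_0^\infty(\R^n\setminus\{0\})$ be radial. For $\xi\in\R^n$, $\omega\in\R\setminus\{0\}$, $\varepsilon>0$ and $0\leq\theta\leq1$ we have, with $C$ depending only on $n$,
\begin{gather}
|\xi|^{(n-1)/2}|\hat f(\xi)|\leq CM_1(|\xi|^2,f),\label{four}\\
\bigl|\bigl((-\Delta-\omega-i\varepsilon)^{-1}f,g\bigr)\bigr|
\leq C|\omega|^{-1/2}M_{1-\theta}(\omega,f)M_\theta(\omega,g).\label{res}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu=(n-2)/2\geq1/2$. For $0\leq\arg z<\pi/2$ the two Hankel functions are given by
\[
z^{1/2}H^\pm_\nu(z)=c_\nu^\pm\,e^{\pm iz}\int_0^\infty e^{-y}y^{\nu-1/2}\Bigl(1\pm\frac{iy}{2z}\Bigr)^{\nu-1/2}dy
\]
with constants $c_\nu^\pm$ (\cite[\S6.12]{W}). The Bessel function is $J_\nu=(H_\nu^++H_\nu^-)/2$, and $z^{-\nu}J_\nu(z)$ is even and entire. Since $|1\pm iy/(2z)|\leq(1+y)/m(z)$, taking absolute values gives
\begin{equation}\label{bessel}
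\begin{aligned}
|z^{1/2}H_\nu^\pm(z)|&\leq Ce^{\mp\im z}\,m(z)^{1/2-\nu},\\
|z^{1/2}J_\nu(z)|&\leq Ce^{\im z}\,m(z)^{1/2+\nu}.
\end{aligned}
\end{equation}
The second line and the formula (\cite[Chapter IV, Theorem 3.3]{SW})
\[
|\xi|^{(n-1)/2}\hat f(\xi)=(2\pi)^{n/2}\int_0^\infty(|\xi|r)^{1/2}J_\nu(|\xi|r)f(r)\,r^{(n-1)/2}\,dr
\]
prove \eqref{four}.

Next let $\zeta^2=\omega+i\varepsilon$ with $0<\arg\zeta<\pi/2$. The functions $r^{-\nu}J_\nu(\zeta r)$ and $r^{-\nu}H^+_\nu(\zeta r)$ solve $(\Delta+\zeta^2)w=0$ for $r>0$. The first is smooth at $x=0$ and the second decays exponentially. The Wronskian of $J_\nu$ and $H_\nu^+$ is $2i/(\pi z)$ (\cite[\S3.63]{W}), so variation of constants yields
\[
r^{(n-1)/2}\bigl((-\Delta-\zeta^2)^{-1}f\bigr)(r)=\int_0^\infty K(r,\rho)f(\rho)\,\rho^{(n-1)/2}\,d\rho,
\]
where $K$ is symmetric and $K(r,\rho)=\frac{i\pi}2(r\rho)^{1/2}J_\nu(\zeta r)H^+_\nu(\zeta\rho)$ for $r\leq\rho$. For such $r,\rho$, \eqref{bessel} gives
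\[
|K(r,\rho)|\leq C\,\frac{m(\zeta r)}{|\zeta|}\Bigl(\frac{m(\zeta r)}{m(\zeta\rho)}\Bigr)^{\nu-1/2}\leq C\min(r,1/|\zeta|),
\]
which is \eqref{idea}. As $|\zeta|\geq k:=|\omega|^{1/2}$, we obtain for all $r,\rho>0$
\[
|K(r,\rho)|\leq Ck^{-1}\min(1,kr,k\rho)\leq Ck^{-1}m(kr)^\theta m(k\rho)^{1-\theta},
\]
and \eqref{res} follows.
\end{proof}

Let ${\mathcal D}$ be the set of radial functions in $C_0^\infty(\R\times(\R^n\setminus\{0\}))$. We denote the Fourier transform in time by $F_\omega=\int_\R e^{it\omega}F(t)\,dt$.

\begin{lemma}\label{square}
If $(q,\alpha)$ is admissible and $\gamma<\theta\leq1$, then for $F\in{\mathcal D}$
\begin{equation}\label{key}
\Bigl(\int_\R|\omega|^{s-1/2}M_\theta(\omega,F_\omega)^2\,d\omega\Bigr)^{1/2}
\leq C\||x|^\alpha F\|_{L^{q'}(\R\times\R^n)}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $L^a_r$ and $L^a_\omega$ refer to the measures $dr/r$ and $d\omega/|\omega|$. Set
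\[
W(\omega,r)=\bigl(y^{-\gamma}m(y)^\theta\bigr)^{1/2}\Big|_{y=|\omega|^{1/2}r},\qquad
B(\omega,r)=|\omega|^{1/q}r^{\alpha+n/q'}|F_\omega(r)|.
\]
Since $0<\gamma<\theta$, the function $y^{-\gamma}m(y)^\theta$ decays like a power at both $0$ and $\infty$. Hence for $1\leq a\leq\infty$ the norms $\|W\|_{L^a_r}$ and $\|W\|_{L^a_\omega}$ are finite and independent of the remaining variable. By \eqref{gs},
\[
\|W^2B\|_{L^1_r}=|\omega|^{1/q-\gamma/2}M_\theta(\omega,F_\omega),
\]
so the left side of \eqref{key} equals $\|W^2B\|_{L^2_\omega L^1_r}$. We apply H\"older's inequality in $r$, Minkowski's inequality ($q'\leq2$), and H\"older's inequality in $\omega$ ($2\leq q$):
\[
\|W^2B\|_{L^2_\omega L^1_r}\leq C\|WB\|_{L^2_\omega L^{q'}_r}
\leq C\|WB\|_{L^{q'}_rL^2_\omega}\leq C\|B\|_{L^{q'}_rL^q_\omega}.
\]
By the Hausdorff--Young inequality, $\|B\|_{L^q_\omega}\leq Cr^{\alpha+n/q'}\|F(\cdot,r)\|_{L^{q'}(\R)}$. The $L^{q'}_r$ norm of the last expression is a constant multiple of the right side of \eqref{key}.
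\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
By density we may assume that $\varphi$ is a Schwartz function and that $F\in{\mathcal D}$; in \eqref{dual} we may also assume that $F$ is supported in $I\times\R^n$. The Fourier transform of $\int U(-\tau)F(\tau)\,d\tau$ at $\xi$ is $\widehat{F_\omega}(\xi)$ with $\omega=|\xi|^2$. By \eqref{four}, the square of the left side of \eqref{dual} is therefore at most
\[
C\int_0^\infty k^{2s}M_1(k^2,F_{k^2})^2\,dk
=\frac C2\int_0^\infty\omega^{s-1/2}M_1(\omega,F_\omega)^2\,d\omega .
\]
Lemma \ref{square} gives \eqref{dual}, and \eqref{free} is its dual.

For \eqref{ret}, the symmetry $u(t)\mapsto\overline{u(-t)}$ allows us to consider only $t>0$, and thus only $F\in{\mathcal D}$ supported in $t>0$. For $\varepsilon>0$ the function
\[
u^\varepsilon(t)=\int_{-\infty}^te^{-\varepsilon(t-\tau)}U(t-\tau)F(\tau)\,d\tau
\]
belongs to $(L^1\cap L^2)(\R;L^2(\R^n))$, and $u^\varepsilon_\omega=-i(-\Delta-\omega-i\varepsilon)^{-1}F_\omega$. Choose $\theta$ with $\gamma<\theta<1-\tilde\gamma$, and let $G\in{\mathcal D}$. Plancherel's theorem and \eqref{res} give
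\[
\Bigl|\int_\R(u^\varepsilon(t),G(t))\,dt\Bigr|
\leq C\int_\R|\omega|^{-1/2}M_{1-\theta}(\omega,F_\omega)M_\theta(\omega,G_\omega)\,d\omega .
\]
Since $s+\tilde s=0$, the Cauchy--Schwarz inequality and Lemma \ref{square} bound the right side by $C\||x|^{\tilde\alpha}F\|_{L^{\tilde q'}}\||x|^\alpha G\|_{L^{q'}}$. Letting $\varepsilon\to0$ and taking the supremum over $G$, we get \eqref{ret}.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $4/(n+1)<p-1<4/n$. Put $\beta=2/(p-1)$, so that $n/2<\beta<(n+1)/2$ and $p\beta=\beta+2$.

\begin{proposition}\label{exps}
Condition \eqref{q0} can be satisfied. Whenever it holds, the pairs
\[
(q,\alpha)=(q_0,\alpha_0),\qquad(\tilde q,\tilde\alpha)=\bigl((q_0/p)',-p\alpha_0\bigr)
\]
meet all the hypotheses of Theorem \ref{lin}, and $s=s_0$.
\end{proposition}

\begin{proof}
The numbers $1/p$ and $\beta-(n-1)/2$ are less than $1$. They are also less than $\beta-(n+1)/(2p)$: the first because $p\beta>(n+3)/2$, and the second because $p-1>4/(n+1)\geq2/(n-1)$. So $q_0$ exists.

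With $d=\beta-2/q_0=n/q_0-\alpha_0$, condition \eqref{q0} reads
\[
2<q_0<2p,\qquad \frac{n+1}{2p}<d<\frac{n-1}2 .
\]
Then $2p/q_0=\beta+2-pd<2$, so $1<q_0/p<2$ and $2<\tilde q<\infty$. By \eqref{gs},
\[
\gamma=\frac{n-1}2-d>0,\qquad\tilde\gamma=pd-\frac{n+1}2>0,\qquad
\gamma+\tilde\gamma=1-\frac{2(p-1)}{q_0}<1 .
\]
Finally $s=\beta-n/2=s_0$, and $s+\tilde s=1-2(p-1)/q_0-(\gamma+\tilde\gamma)=0$.
\end{proof}

Let $Y$ be the Banach space of radial functions with finite norm $\|u\|_Y=\||x|^{-\alpha_0}u\|_{L^{q_0}(\R\times\R^n)}$, and let $\|u\|_X$ be the left side of \eqref{bound}. Write $f(u)=\lambda|u|^{p-1}u$, and let $N(u)$ be the right side of \eqref{int}. H\"older's inequality gives
\[
\||x|^{\tilde\alpha}(f(u)-f(v))\|_{L^{\tilde q'}(\R\times\R^n)}
\leq p|\lambda|\,(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_Y .
\]
We use \eqref{free}, \eqref{ret}, and \eqref{dual} for the pair $(\tilde q,\tilde\alpha)$, for which $\tilde s=-s_0$. Since $U(t)$ is unitary on $\dot H_2^{-s_0}$, they provide a constant $A$ such that
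\begin{gather*}
\|N(0)\|_X\leq A\||D_x|^{-s_0}\varphi\|_{L^2},\\
\|N(u)-N(v)\|_X\leq A(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_Y\qquad(u,v\in Y).
\end{gather*}
Choose $\delta>0$ with $A(4A\delta)^{p-1}\leq1/2$, and suppose $\||D_x|^{-s_0}\varphi\|_{L^2}\leq\delta$. On the ball $\|u\|_Y\leq2A\delta$ we then have
\[
\|N(u)\|_Y\leq\|N(u)\|_X\leq2A\delta,\qquad\|N(u)-N(v)\|_Y\leq\tfrac12\|u-v\|_Y .
\]
Hence $N$ has exactly one fixed point $u$ in this ball, and $u$ satisfies \eqref{bound} with $C=2A$. Every radial solution of \eqref{int} obeying that bound lies in the ball, and so coincides with $u$.

Continuity in time is contained in \eqref{dual}. Indeed, for $t_1<t_2$,
\[
\bigl\||D_x|^{-s_0}\bigl(U(-t_2)u(t_2)-U(-t_1)u(t_1)\bigr)\bigr\|_{L^2}
\leq C\||x|^{-\alpha_0}u\|^p_{L^{q_0}([t_1,t_2]\times\R^n)},
\]
and the right side tends to $0$ with $t_2-t_1$. As $U(t)$ is strongly continuous on $\dot H^{-s_0}_2$, we conclude that $u\in C(\R;\dot H^{-s_0}_2(\R^n))$. This proves Theorem \ref{main}. \qed

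\end{document}
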